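\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem*{known}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{stp}[prp]{Setup}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{con}[prp]{Construction}
\newtheorem{exa}[prp]{Example}
\newtheorem{fct}[prp]{Facts}

\newcommand{\MCM}{\mathsf{MCM}}
\newcommand{\fg}{\mathsf{mod}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fP}{\mathfrak{P}}
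\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Rfd}{Rfd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title{Maximal Cohen--Macaulay envelopes without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Depth; envelope; Govorov--Lazard property; maximal Cohen--Macaulay module; special preenvelope.}
\subjclass[2020]{13C14; 13C60; 13D05}

\begin{abstract}
Holm has shown that finitely generated modules over a henselian Cohen--Macaulay (CM) local ring with a dualizing module have maximal CM envelopes. We prove this for every CM local ring, and we construct special maximal CM preenvelopes over every CM ring. More generally, over any commutative noetherian ring, we determine which classes that contain the ring and are defined by lower bounds on depth admit such approximations. The construction also answers two questions of Dey, Hrbek, and Le Gros about direct limits. Finally, we show that in each dimension at least three, maximal CM envelopes exist over some non-CM normal domains and fail to exist over others.
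\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian ring and let $\fg$ be the category of finitely generated $R$-modules. When $R$ is Cohen--Macaulay (CM) or local, $\MCM$ stands for the class of maximal CM modules in $\fg$. Over a CM local ring with a dualizing module, the approximations of Auslander and Buchweitz \cite{AB89} are special $\MCM$-precovers. By dualizing them, Holm obtained approximations on the other side.

\begin{known}[Holm {\cite[Thm.~A]{Holm15}}]
Let $R$ be a CM local ring with a dualizing module. Each $M\in\fg$ admits a special $\MCM$-preenvelope, and it admits an $\MCM$-envelope provided that $R$ is henselian.
\end{known}

Over the same rings, Matsui \cite{Matsui} described the structure of these maps. The dualizing module was partly removed by Dey, Hrbek, and Le Gros \cite{DHL}, who extended \cite{Holm17}. Combined with a criterion of Crawley-Boevey \cite[(4.2)]{CB}, their results give $\MCM$-preenvelopes over CM rings that have finite Krull dimension or a pointwise dualizing module. Over a henselian local ring, such a preenvelope can be cut down to an envelope. In general, however, the criterion provides neither special preenvelopes nor envelopes.

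Our first result removes both the dualizing module and the henselian hypothesis. The ring may even have infinite Krull dimension.

\begin{thmA}
Let $R$ be any CM ring and let $M\in\fg$.
\begin{enumerate}
\item[(a)] $M$ has a special $\MCM$-preenvelope.
\item[(b)] If $R$ is local, then $M$ has an $\MCM$-envelope.
\end{enumerate}
In both cases, the map can be taken to be the first one in a finite proper $\MCM$-coresolution
\[
0\longrightarrow M\longrightarrow X\longrightarrow P^1\longrightarrow\cdots\longrightarrow P^s\longrightarrow 0
\]
in which $P^1,\dots,P^s$ are projective and $s\leqslant\max\{0,\dim R-2\}$.
\end{thmA}

Complexes of this shape were found by Matsui \cite[Thm.~1.2]{Matsui} in the presence of a dualizing module. The bound on $s$ is sharp, and (b) fails for non-local rings; see Section~\ref{sec:examples}.

Theorem~A is one case of a classification. By a \emph{depth class} we mean a class of the form
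\[
\X=\{X\in\fg \mid \depth X_\p\geqslant g(\p)\text{ for all }\p\in\Spec R\},
\]
where $g$ is any function for which $R\in\X$. Several functions can define the same class; the largest of them is $f_\X(\p)=\min\{\depth X_\p\mid X\in\X\}$.

\begin{thmB}
Let $R$ be any commutative noetherian ring. For a depth class $\X$, conditions \textup{(i)--(iii)} are equivalent.
\begin{enumerate}
\item[(i)] $f_\X(\p)\leqslant f_\X(\q)$ whenever $\p\subseteq\q$.
\item[(ii)] Every $M\in\fg$ has an $\X$-preenvelope.
\item[(iii)] Every $M\in\fg$ has a special $\X$-preenvelope.
\end{enumerate}
If $R$ is local, then they are also equivalent to:
\begin{enumerate}
\item[(iv)] Every $M\in\fg$ has an $\X$-envelope.
\end{enumerate}
\end{thmB}

Depth classes are resolving, so this gives many enveloping resolving classes. In contrast, Mifune and Tanigawa \cite{MT} show that a henselian local ring has at most three precovering resolving classes.

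When (i) fails, our construction still approximates one homomorphism at a time. This gives a theorem of Govorov--Lazard type.

\begin{thmC}
Let $R$ be any commutative noetherian ring and let $N$ be any $R$-module.
\begin{enumerate}
\item[(a)] $N$ is a direct limit of modules from a depth class $\X$ if and only if $\depth N_\p\geqslant f_\X(\p)$ for all $\p$.
\item[(b)] $N$ has large restricted flat dimension at most $e\geqslant0$ if and only if it is a direct limit of finitely generated modules with that property.
\end{enumerate}
\end{thmC}

Part (b) is proved in \cite[Thm.~B]{DHL} in three cases: for $e=0$ and $\dim R<\infty$, for CM rings with a pointwise dualizing module, and for almost CM rings of finite dimension. That paper asks whether the case $e=0$ holds in infinite dimension, and whether (b) holds over every commutative noetherian ring. Thus both answers are affirmative.

Theorems A, B, and C are proved in Section~\ref{sec:envelopes}, after preparations in Section~\ref{sec:raising}. In Section~\ref{sec:nonCM} we examine the one hypothesis left in Theorem~A, namely that $R$ is CM. It cannot be omitted, but it is not necessary either.

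\begin{thmD}
Let $R$ be any noetherian local ring, and set $d=\dim R$.
\begin{enumerate}
\item[(a)] Every $M\in\fg$ has an $\MCM$-envelope with the unique lifting property if and only if $d\leqslant2$ or $\MCM=\{0\}$.
\item[(b)] Let $R$ be a normal domain that contains $\mathbb Q$, and assume $\MCM\neq\{0\}$. If the module $R$ has an $\MCM$-preenvelope, then $R$ satisfies Serre's condition $(S_3)$. Hence, for $d=3$, every $M\in\fg$ has an $\MCM$-envelope if and only if $R$ is CM.
\end{enumerate}
Furthermore, in each dimension $\geqslant3$ there are complete normal local domains $R_1$ and $R_2$, neither of them CM, with the following properties. The module $R_1$ has no $\MCM$-preenvelope. The ring $R_2$ has exactly one indecomposable maximal CM module, and every finitely generated $R_2$-module has an $\MCM$-envelope.
\end{thmD}

For CM rings with a dualizing module, part (a) is contained in \cite[Thm.~B]{Holm15}. We do not know whether $(S_3)$ can be strengthened to CM in part (b) when $d\geqslant 4$.

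\section{Preliminaries}

\begin{stp}
The ring $R$ is commutative and noetherian. Its derived category is $\D$, and $\Db$ is the subcategory of complexes $C$ with $\bigoplus_i\HH^i(C)$ finitely generated. Complexes are indexed cohomologically, with $C[1]^i=C^{i+1}$. We call $C$ \emph{non-negative} if $C\in\Db$ and $\HH^i(C)=0$ for $i<0$.
\end{stp}

Let $C$ be an arbitrary module or a complex in $\Db$, and let $\p$ be a prime with residue field $k(\p)$. Since $R/\p$ has a resolution by finitely generated free modules,
\begin{equation}\label{eq:loc}
\Hom_\D((R/\p)[-i],C)_\p\cong\Ext^i_{R_\p}(k(\p),C_\p).
\end{equation}
The least $i$ for which this module is non-zero is $\depth C_\p$; the depth is $\infty$ if there is no such $i$. Over a local ring, $X\in\fg$ is \emph{maximal CM} if $\depth X\geqslant\dim R$. Over a CM ring, $X$ is maximal CM if all the $X_\p$ are. The two definitions agree over CM local rings by \cite[Thm.~2.1.3]{BH}.

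\begin{fct}\label{facts}
We use the following standard properties of depth; see \cite{FI,Iy}. In (b)--(e) the ring $(R,\m,k)$ is local and $C\in\Db$.
\begin{enumerate}
\item[(a)] An exact triangle $A\to B\to C\to A[1]$ gives $\depth B_\p\geqslant\min\{\depth A_\p,\depth C_\p\}$. Also $\depth C[-1]_\p=\depth C_\p+1$. In particular, if $\depth C_\p>\depth A_\p$, then $\depth B_\p=\depth A_\p$.
\item[(b)] The number $n=\depth C$ equals $\inf\{i\mid\HH^i_\m(C)\neq0\}$. If it is finite, then $\xi\mapsto\HH^n_\m(\xi)$ is a bijection $\Hom_\D(k[-n],C)\to\Hom_R(k,\HH^n_\m(C))$.
\item[(c)] If $K$ is the Koszul complex on a finite sequence in $\m$, then $\Hom_R(K,C)$ has the same depth as $C$.
\item[(d)] If $R\to S$ is flat and local, then $\depth_S(S\otimes_RC)=\depth_RC+\depth S/\m S$.
\item[(e)] (Local duality.) If $R$ is regular of dimension $h$, then $\HH^i_\m(C)$ is the Matlis dual of $\Ext_R^{h-i}(C,R)$. Hence $\sup\{j\mid\Ext^j_R(C,R)\neq0\}=h-\depth C$.
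\end{enumerate}
\end{fct}

\begin{dfn}
Let $\X\subseteq\fg$ and let $\mu\colon M\to X$ be a homomorphism with $X\in\X$. It is an \emph{$\X$-preenvelope} if $\Hom_R(\mu,Y)$ is surjective for all $Y\in\X$, and it has the \emph{unique lifting property} if these maps are bijective. A preenvelope $\mu$ is \emph{special} if $\Ext^1_R(\Coker\mu,Y)=0$ for all $Y\in\X$. It is an \emph{envelope} if every $\varphi\in\End_R(X)$ with $\varphi\mu=\mu$ is invertible. A \emph{proper $\X$-coresolution} of $M$ is a complex $0\to M\to X^0\to X^1\to\cdots$ with $X^i\in\X$ that is made exact by $\Hom_R(-,Y)$ for each $Y\in\X$.
\end{dfn}

The next notion lets us treat Theorems A, B, and C together.

\begin{dfn}\label{dfn:adm}
A function $f\colon\Spec R\to\mathbb N_0$ is \emph{admissible} if there are a class $\T\subseteq\fg$ containing $R$ and an integer $e\geqslant0$ such that
\[
f(\p)=\max\Big\{0,\ \min_{T\in\T}\depth T_\p-e\Big\}\qquad\text{for all }\p.
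\]
Note that $f(\p)\leqslant\depth R_\p$. We write $\B_f$ for the class of all $R$-modules $N$ with $\depth N_\p\geqslant f(\p)$ for every $\p$, and we set $\X_f=\B_f\cap\fg$.
\end{dfn}

If $\X$ is a depth class, then $f=f_\X$ is admissible (take $\T=\X$ and $e=0$), and $\X=\X_f$.

\section{Raising the depth of a complex}\label{sec:raising}

Fix an admissible function $f$, given by $\T$ and $e$. For a non-negative complex $C$, set
\[
W(C)=\{\p\in\Spec R\mid\depth C_\p<f(\p)\},
\]
and let $Z(C)$ be the Zariski closure of $W(C)$. We shall make $W(C)$ empty by taking finitely many mapping cones.

The procedure is modelled on the truncation for perverse coherent t-structures, due to Deligne; see Arinkin and Bezrukavnikov \cite{ArB}. Such t-structures on $\Db$ are classified in \cite{AJS} for rings with a dualizing complex, and by Takahashi \cite{Tak} for CM-excellent rings of finite dimension. Here, comparison with the modules in $\T$ takes the place of all hypotheses on $R$.

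For modules, the first lemma goes back to \cite[\S6.10]{EGA}.

\begin{lem}\label{lem:generic}
Let $C\in\Db$ and $\p\in\Spec R$. There is an element $a\in R\setminus\p$ such that all primes $\q\supseteq\p$ with $a\notin\q$ satisfy
\[
\depth C_\q=\depth C_\p+\depth (R/\p)_\q.
\]
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on generators of $\p$ and set $D=\Hom_R(K,C)$. By \ref{facts}(c), $\depth D_\q=\depth C_\q$ for $\q\supseteq\p$. The cohomology of $D$ is finitely generated over the domain $R/\p$, so there is $a\notin\p$ such that every $\HH^i(D)_a$ is free over $(R/\p)_a$. If all of these modules vanish, then both sides of the formula are $\infty$.

Otherwise let $n$ be least with $\HH^n(D)_a\neq0$. Let $\q\supseteq\p$ with $a\notin\q$, and set $\delta=\depth(R/\p)_\q$. The complex $\HH^i(D)_\q[-i]$ has depth $n+\delta$ for $i=n$, and larger depth for $i>n$. The truncation triangles and \ref{facts}(a) give $\depth D_\q=n+\delta$. The case $\q=\p$ shows that $n=\depth C_\p$.
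\end{proof}

\begin{lem}\label{lem:minimal}
If $C$ is non-negative, then every minimal element of $Z(C)$ lies in $W(C)$.
\end{lem}

\begin{proof}
Let $\p$ be minimal in $Z(C)$ and suppose that $\p\notin W(C)$. There is then $T\in\T$ with $\depth C_\p\geqslant\depth T_\p-e$. Apply Lemma~\ref{lem:generic} to $C$ and to $T$. It gives $a\notin\p$ such that $\depth C_\q\geqslant\depth T_\q-e$ for all $\q\supseteq\p$ with $a\notin\q$. As also $\depth C_\q\geqslant0$, none of these $\q$ is in $W(C)$. Thus $W(C)$ is contained in the union of $\mathrm V(\p+Ra)$ and the irreducible components of $Z(C)$ other than $\mathrm V(\p)$. This union is closed and does not contain $\p$, a contradiction.
\end{proof}

The next lemma is a variant of Grothendieck's finiteness theorem. It needs no assumption on the formal fibres, because they contribute equally to the depths of the two complexes being compared.

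\begin{lem}\label{lem:finite}
Let $(R,\m)$ be local, $C\in\Db$, and $t\in\mathbb Z$. Assume that for each prime $\q\neq\m$ there is $T\in\Db$ with
\[
\depth T\geqslant t\qquad\text{and}\qquad\depth T_\q\leqslant\depth C_\q.
\]
Then $\HH^i_\m(C)$ has finite length for all $i<t$.
\end{lem}

\begin{proof}
Write $\widehat R=Q/I$, where $Q$ is a regular local ring of dimension $h$. For $D\in\Db$ set $E^j(D)=\Ext^j_Q(\widehat R\otimes_RD,Q)$. This is a finitely generated $Q$-module supported in $\mathrm V(I)$.

Let $\fP\supseteq I$ be a non-maximal prime of $Q$. Its image in $\widehat R$ contracts to a prime $\q\neq\m$ of $R$. With $c=\depth(\widehat R_\fP/\q\widehat R_\fP)$, parts (d) and (e) of \ref{facts} give
\[
\sup\{j\mid E^j(D)_\fP\neq0\}=\dim Q_\fP-\depth D_\q-c .
\]
Choose $T$ for $\q$ as in the hypothesis, and use this formula for $D=C$ and $D=T$:
\[
\sup\{j\mid E^j(C)_\fP\neq0\}\leqslant\sup\{j\mid E^j(T)_\fP\neq0\}\leqslant\sup\{j\mid E^j(T)\neq0\}\leqslant h-t .
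\]
So for $i<t$ the module $E^{h-i}(C)$ has finite length, and so has its Matlis dual $\HH^i_\m(C)$.
\end{proof}

\begin{prp}\label{prp:raise}
Let $C$ be non-negative, let $N\in\B_f$, and let $\alpha\colon C\to N$ be a morphism in $\D$. There is a finite chain $C=C_0\to C_1\to\cdots\to C_r=V$ of morphisms between non-negative complexes with these properties.
\begin{enumerate}
\item[(a)] Each step is part of an exact triangle
\[
(R/\p_j)[-n_j]\longrightarrow C_{j-1}\longrightarrow C_j\longrightarrow(R/\p_j)[1-n_j],
\]
where $\p_j$ is prime and $0\leqslant n_j<f(\p_j)$.
\item[(b)] $\depth V_\p\geqslant f(\p)$ for every prime $\p$.
\item[(c)] $\alpha$ factors through $C\to V$.
\end{enumerate}
\end{prp}

\begin{proof}
We use noetherian induction on the closed set $Z=Z(C)$. If it is empty, take $r=0$. Otherwise fix a minimal element $\p$ of $Z$.

Let $D$ be any non-negative complex with $Z(D)\subseteq Z$. We claim that
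\[
\lambda(D)=\sum_{0\leqslant i<f(\p)}\operatorname{length}_{R_\p}\HH^i_{\p R_\p}(D_\p)
\]
is finite. We may assume $f(\p)>0$, so that $\depth T[e]_\p\geqslant f(\p)$ for all $T\in\T$. A prime $\q\subsetneq\p$ is not in $Z$, so some $T\in\T$ satisfies $\depth T[e]_\q\leqslant f(\q)\leqslant\depth D_\q$. The claim now follows from Lemma~\ref{lem:finite} over $R_\p$. By \ref{facts}(b), one has $\lambda(D)=0$ if and only if $\p\notin W(D)$.

Suppose that $\lambda(D)>0$ and that a morphism $\beta\colon D\to N$ is given. Set $n=\depth D_\p$; then $0\leqslant n<f(\p)$. By \eqref{eq:loc} there is a morphism $\xi\colon(R/\p)[-n]\to D$ with $\xi_\p\neq0$. As $n<\depth N_\p$, we have $(\beta\xi)_\p=0$. After multiplying $\xi$ by an element outside $\p$, we may therefore assume $\beta\xi=0$. Let $D'$ be the cone of $\xi$. Then $\beta$ factors through $D\to D'$, and $D'$ has three further properties.

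First, $D'$ is non-negative. This is clear for $n>0$. For $n=0$, the module $\HH^{-1}(D')$ is the kernel of $R/\p\to\HH^0(D)$. It is an ideal of the domain $R/\p$ that vanishes at $\p$, so it is zero.

Second, $D'_\q\cong D_\q$ for $\q\not\supseteq\p$, and hence $Z(D')\subseteq Z(D)\cup\mathrm V(\p)\subseteq Z$.

Third, $\xi_\p$ induces an injection $k(\p)\to\HH^n_{\p R_\p}(D_\p)$ by \ref{facts}(b). In the long exact sequence of local cohomology, its cokernel is $\HH^n_{\p R_\p}(D'_\p)$, while the modules in all other degrees are unchanged. Thus $\lambda(D')=\lambda(D)-1$.

Starting from $(C,\alpha)$, perform this step $\lambda(C)$ times. We reach a non-negative complex $C'$ through which $\alpha$ factors, with $Z(C')\subseteq Z$ and $\p\notin W(C')$. If $\p$ were in $Z(C')$, it would be minimal there, contrary to Lemma~\ref{lem:minimal}. Hence $Z(C')\subsetneq Z$, and the induction hypothesis applies to $C'$.
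\end{proof}

\section{Special preenvelopes and envelopes}\label{sec:envelopes}

The admissible function $f$ remains fixed. We now return from complexes to modules.

\begin{con}\label{con}
Let $M\in\fg$ and let $\nu\colon M\to V$ be a composite provided by Proposition~\ref{prp:raise}. Let $s\geqslant0$ be least such that $\HH^i(V)=0$ for $i>s$. The triangles in \ref{prp:raise}(a) show that
\begin{equation}\label{eq:s}
s\leqslant\max\{0,\ \sup f-2\}.
\end{equation}
Choose a complex $P\simeq V$ of finitely generated projective modules with $P^i=0$ for $i>s$. If $(R,\m)$ is local, choose $P$ minimal, so that its differential has image in $\m P$. Set $X=\Coker(P^{-1}\to P^0)$. Since $V$ is non-negative, we can identify it in $\D$ with
\[
0\longrightarrow X\stackrel{\partial}{\longrightarrow}P^1\longrightarrow\cdots\longrightarrow P^s\longrightarrow0 .
\]
Let $\pi\colon V\to X$ be the projection. Its kernel is the subcomplex $P^{\geqslant1}$. Define
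\[
\mu=\pi\nu\colon M\longrightarrow X .
\]
As $\Hom_\D(M,V)=\Hom_R(M,\HH^0(V))$, we have $\partial\mu=0$, and $\nu$ is the chain map given by $\mu$.
\end{con}

\begin{lem}\label{lem:module}
In Construction~\ref{con}, the module $X$ belongs to $\X_f$. For any module $N$ and any $i\geqslant0$, the complex
\begin{equation}\label{eq:hom}
0\to\Hom_R(P^s,N)\to\cdots\to\Hom_R(P^1,N)\to\Hom_R(X,N)\to0
\end{equation}
has cohomology $\Hom_\D(V,N[-i])$ in degree $-i$. In particular, every morphism $V\to N$ in $\D$ factors through $\pi$.
\end{lem}

\begin{proof}
By \ref{facts}(a), $\depth(P^{\geqslant1})_\p\geqslant\depth R_\p+1$. The triangle $V\to X\to P^{\geqslant1}[1]\to V[1]$ then gives
\[
\depth X_\p\geqslant\min\{\depth V_\p,\depth R_\p\}\geqslant f(\p).
\]
The complex $\Hom_R(P,N)$ computes $\RHom_R(V,N)$, and its module of cycles in degree $0$ is $\Hom_R(X,N)$. So \eqref{eq:hom} is its soft truncation in degrees $\leqslant0$. The class of a cycle $\gamma\colon X\to N$ is the morphism $\gamma\pi$.
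\end{proof}

We use Lenzing's criterion \cite[Prop.~2.1]{Len}. If $\X\subseteq\fg$ is closed under finite direct sums, then a module $N$ is a direct limit of modules from $\X$ if and only if every homomorphism $M\to N$ with $M\in\fg$ factors through a module in $\X$.

\begin{prp}\label{prp:limit}
The direct limits of modules from $\X_f$ are exactly the modules in $\B_f$.
\end{prp}

\begin{proof}
The functors $\Ext^i_R(R/\p,-)_\p$ preserve direct limits, so $\B_f$ is closed under direct limits. Conversely, let $\alpha\colon M\to N$ be a homomorphism with $M\in\fg$ and $N\in\B_f$. Apply Proposition~\ref{prp:raise} to $\alpha$, and then Construction~\ref{con}. By \ref{prp:raise}(c) and Lemma~\ref{lem:module}, $\alpha$ factors through $X\in\X_f$. Lenzing's criterion finishes the proof.
\end{proof}

\begin{prp}\label{prp:envelope}
Assume that $f$ is order-preserving. Then the map $\mu$ from Construction~\ref{con} is a special $\X_f$-preenvelope, and
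\[
G=(0\longrightarrow M\stackrel{\mu}{\longrightarrow}X\stackrel{\partial}{\longrightarrow}P^1\longrightarrow\cdots\longrightarrow P^s\longrightarrow0)
\]
is a proper $\X_f$-coresolution. If $R$ is local, then $\mu$ is an $\X_f$-envelope.
\end{prp}

\begin{proof}
Let $N\in\B_f$. We first show that
\begin{equation}\label{eq:van}
\Ext^n_R(R/\p,N)=0\qquad\text{for all primes $\p$ and all $n<f(\p)$.}
\end{equation}
Let $I$ be a minimal injective resolution of $N$. If the injective hull of $R/\q$ is a summand of $I^n$, then $f(\q)\leqslant\depth N_\q\leqslant n<f(\p)$, so $\q\not\supseteq\p$. Hence $\Hom_R(R/\p,I^n)=0$, which proves \eqref{eq:van}.

The triangles in \ref{prp:raise}(a) give exact sequences
\[
\Ext_R^{n_j+i-1}(R/\p_j,N)\to\Hom_\D(C_j,N[i])\to\Hom_\D(C_{j-1},N[i])\to\Ext_R^{n_j+i}(R/\p_j,N).
\]
It follows from \eqref{eq:van} that
\begin{equation}\label{eq:nu}
\Hom_\D(\nu,N[i])\ \text{ is bijective for $i\leqslant0$ and injective for $i=1$.}
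\end{equation}
By Lemma~\ref{lem:module}, the complex \eqref{eq:hom} is therefore exact in negative degrees, and $\mu$ identifies its cohomology in degree $0$ with $\Hom_R(M,N)$. That is, $\Hom_R(G,N)$ is exact. So $G$ is a proper coresolution and $\mu$ is a preenvelope.

Next we show that $\mu$ is special. With $M$ placed in degree $-1$, the complex $G$ is the cone of $\nu$, so \eqref{eq:nu} gives $\Hom_\D(G,N[1])=0$. Let $G'=G/P^{\geqslant1}$ be the two-term complex $M\to X$. We have $\Hom_\D(P^{\geqslant1},N)=0$, because $P^{\geqslant1}$ is a bounded complex of projective modules that is zero in degree $0$. The triangle $P^{\geqslant1}\to G\to G'\to P^{\geqslant1}[1]$ now gives $\Hom_\D(G',N[1])=0$. The triangle $(\Ker\mu)[1]\to G'\to\Coker\mu\to(\Ker\mu)[2]$ yields an exact sequence
\[
0=\Hom_\D((\Ker\mu)[2],N[1])\longrightarrow\Ext^1_R(\Coker\mu,N)\longrightarrow\Hom_\D(G',N[1])=0 .
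\]
Thus $\mu$ is special.

Finally, let $(R,\m)$ be local and let $\varphi\in\End_R(X)$ satisfy $\varphi\mu=\mu$. Since $\Hom_R(G,X)$ is exact, $\varphi-1=\psi\partial$ for some $\psi\colon P^1\to X$. Minimality of $P$ gives $\partial(X)\subseteq\m P^1$, so $(\varphi-1)(X)\subseteq\m X$. By Nakayama's lemma $\varphi$ is surjective, and hence it is an automorphism.
\end{proof}

The converse uses products, as in Crawley-Boevey \cite[(4.2)]{CB}.

\begin{prp}\label{prp:converse}
If every $M\in\fg$ has an $\X_f$-preenvelope, then $f$ is order-preserving.
\end{prp}

\begin{proof}
Let $M\to\prod_iN_i$ be a homomorphism with $M\in\fg$ and $N_i\in\B_f$. By Proposition~\ref{prp:limit}, each component factors through a module in $\X_f$, and therefore through a fixed preenvelope of $M$. So the homomorphism itself factors through that preenvelope. Lenzing's criterion and Proposition~\ref{prp:limit} show that $\B_f$ is closed under products.

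Let $\p\subsetneq\q$ and set $n=f(\q)$. For $i\geqslant1$ set $L_i=R_\q/(\p+\q^i)R_\q$, and choose an exact sequence
\[
0\longrightarrow K_i\longrightarrow F_{i,n-1}\longrightarrow\cdots\longrightarrow F_{i,0}\longrightarrow L_i\longrightarrow0
\]
of $R_\q$-modules in which the $F_{i,j}$ are finitely generated and free. (For $n=0$, take $K_i=L_i$.) As $R$-modules, $K_i$ and $F_{i,j}$ belong to $\B_f$. Indeed, at a prime $\fr\not\subseteq\q$ they have infinite depth, since an element of $\fr$ acts invertibly on them. At a prime $\fr\subsetneq\q$ they are free, since $(L_i)_\fr=0$. At $\q$ they have depth at least $\min\{n,\depth R_\q\}=n$.

Take the product of these sequences over $i$. All terms other than $L=\prod_iL_i$ are in $\B_f$, so \ref{facts}(a) gives $\depth L_\p\geqslant f(\p)-n$. By Krull's intersection theorem, the element $(1,1,\dots)\in L$ has annihilator $\p$. Hence $\depth L_\p=0$, and $f(\p)\leqslant n=f(\q)$.
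\end{proof}

\begin{proof}[Proof of Theorem~A]
The function $f(\p)=\depth R_\p$ is admissible, with $\T=\{R\}$ and $e=0$. As $R$ is CM, $f$ is the height function. So it is order-preserving and $\X_f=\MCM$. Apply Proposition~\ref{prp:raise} to $M\to0$, and then use Proposition~\ref{prp:envelope} and \eqref{eq:s}.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Take $f=f_\X$. Proposition~\ref{prp:envelope} shows that (i) implies (iii), and also (iv) if $R$ is local. Each of these implies (ii), and (ii) implies (i) by Proposition~\ref{prp:converse}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Part (a) is Proposition~\ref{prp:limit} for $f=f_\X$. By \cite[Thm.~2.4(b)]{CFF}, the large restricted flat dimension is given by
\[
\Rfd_RN=\sup\{\depth R_\p-\depth N_\p\mid\p\in\Spec R\}.
\]
So $\Rfd_RN\leqslant e$ means that $N\in\B_f$ for the admissible function $f(\p)=\max\{0,\depth R_\p-e\}$. Thus (b) also follows from Proposition~\ref{prp:limit}.
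\end{proof}

\section{Examples}\label{sec:examples}

The first two examples concern the sharpness of Theorem~A.

\begin{exa}
Let $(R,\m,k)$ be CM local of dimension $d\geqslant2$. Let $F$ be the minimal free resolution of $k$, and let $M\subseteq F_{d-2}$ be the image of $F_{d-1}$. Since $\Ext^i_R(k,Y)=0$ for $i<d$ and $Y\in\MCM$, the complex
\[
0\longrightarrow M\longrightarrow F_{d-2}\longrightarrow\cdots\longrightarrow F_0\longrightarrow0
\]
is a proper $\MCM$-coresolution. There is no shorter one. Indeed, proper coresolutions with $M$ deleted are unique up to homotopy, and $\Hom_R(-,k)$ turns this one into a complex with zero differentials.

For an arbitrary $M\in\fg$, the coresolution in Theorem~A is zero in degree $d-1$, so its $d^{\mathrm{th}}$ cosyzygy vanishes. Thus the dualizing module is not needed in \cite[Thm.~C]{Holm15} either.
\end{exa}

\begin{exa}
Let $R=k[x,y,z]$ for a field $k$, so that $\MCM$ consists of the projective modules in $\fg$. The kernel $M$ of $(x,y,z)\colon R^3\to R$ is reflexive but not projective. Write $(-)^*=\Hom_R(-,R)$. If $M\to P$ were an $\MCM$-envelope, then $P^*\to M^*$ would be a projective cover. Its kernel would be zero, since $R$ has zero Jacobson radical. Then $M\cong M^{**}$ would be projective. So $M$ has no $\MCM$-envelope.
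\end{exa}

We now apply the results to other depth classes.

\begin{exa}
Let $R$ satisfy Serre's condition $(S_n)$, and let $\X$ consist of all $X\in\fg$ with $\depth X_\p\geqslant\min\{n,\dim R_\p\}$ for every $\p$. This class contains $R$ and all $n^{\mathrm{th}}$ syzygies. The bound at $\p$ is attained by $R$ if $\dim R_\p\leqslant n$, and by an $n^{\mathrm{th}}$ syzygy of $R/\p$ otherwise. Hence $f_\X(\p)=\min\{n,\dim R_\p\}$, which is order-preserving. So special $\X$-preenvelopes exist, and $\X$-envelopes exist if $R$ is local.
\end{exa}

\begin{exa}
Let $e\geqslant0$ and $\X=\{X\in\fg\mid\Rfd_RX\leqslant e\}$. By Propositions~\ref{prp:envelope} and~\ref{prp:converse}, this class is preenveloping if and only if $\p\mapsto\max\{e,\depth R_\p\}$ is order-preserving. Over a CM local ring, $\X$ consists of the modules of depth at least $\dim R-e$, and these modules form an enveloping class.
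\end{exa}

\section{$\MCM$-envelopes over rings that are not CM}\label{sec:nonCM}

In this section $(R,\m,k)$ is local of dimension $d$. If $R$ is not CM, then $R\notin\MCM$, and Theorem~B does not apply. We prove Theorem~D in four steps.

\begin{prp}\label{prp:ulp}
Every $M\in\fg$ has an $\MCM$-envelope with the unique lifting property if and only if $d\leqslant2$ or $\MCM=\{0\}$.
\end{prp}

\begin{proof}
A preenvelope with the unique lifting property is automatically an envelope. If $\MCM=\{0\}$, use $M\to0$. If $d=0$, use the identity, and if $d=1$, use $M\to M/\HH^0_\m(M)$.

Let $d=2$, and let $A$ be the set of primes that are associated to some maximal CM module. Each $\p\in A$ has $\dim R/\p=2$ by \cite[Prop.~1.2.13]{BH}, so $A$ consists of minimal primes. Let $M'$ be the image of $M\to\bigoplus_{\p\in A}M_\p$. Then $\Ass M'\subseteq A$. Every $Y\in\MCM$ embeds in $\bigoplus_{\p\in A}Y_\p$, so $\Hom_R(M',Y)=\Hom_R(M,Y)$.

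We check the hypothesis of Lemma~\ref{lem:finite} for $C=M'$ and $t=2$. Let $\q\neq\m$. If $M'_\q=0$, take $T=0$. Otherwise $\q$ contains some $\p\in A$, and we take $T\in\MCM$ with $\p\in\Ass T$. If $\q=\p$, then $\depth T_\q=0$. If not, then $\q\notin\Ass M'$, and $\depth T_\q\leqslant\dim R_\q\leqslant1\leqslant\depth M'_\q$. Hence $\HH^1_\m(M')$ has finite length.

The ideal transform $X=\varinjlim_n\Hom_R(\m^n,M')$ satisfies $\HH^0_\m(X)=\HH^1_\m(X)=0$ and fits in an exact sequence
\[
0\longrightarrow M'\longrightarrow X\longrightarrow\HH^1_\m(M')\longrightarrow0 ;
\]
see \cite[\S2.2]{BS}. So $X$ is finitely generated and maximal CM. For $Y\in\MCM$, the functors $\Hom_R(-,Y)$ and $\Ext^1_R(-,Y)$ vanish on modules of finite length. Thus $M\to X$ has the unique lifting property.

Conversely, let $d\geqslant3$ and $0\neq Y\in\MCM$. A system of parameters $\mathbf x$ gives an exact sequence
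\[
0\longrightarrow M\stackrel{\iota}{\longrightarrow}Y^d\stackrel{\rho}{\longrightarrow}Y\longrightarrow Y/\mathbf xY\longrightarrow0,
\]
which shows that $\depth M=2$. Suppose that $\mu\colon M\to X$ is a preenvelope with the unique lifting property, and write $\iota=\beta\mu$. From $\rho\beta\mu=0$ we get $\rho\beta=0$, so $\beta$ induces a left inverse of $\mu$. Then $M$ is a summand of $X$, although $\depth X\geqslant3$. This is a contradiction.
\end{proof}

The next proof combines the argument of Wakamatsu's lemma (see \cite[\S2.1]{Xu}) with the classical use of the trace to split $R$ off an endomorphism ring.

\begin{prp}\label{prp:S3}
Let $R$ be a normal domain containing $\mathbb Q$, with $\MCM\neq\{0\}$. If there is an $\MCM$-preenvelope $\mu\colon R\to X$, then $R$ satisfies $(S_3)$.
\end{prp}

\begin{proof}
The module $X$ is torsion-free, and $\mu\neq0$ because $\MCM\neq\{0\}$. Set $\Lambda=\End_R(X)$; it acts on $\Ext^1_R(X,X)$ from the right by pullback.

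Let $\xi$ be the class of an extension $0\to X\to E\stackrel{\rho}{\to}X\to0$. The map $\mu$ lifts along $\rho$, since $R$ is free. As $E\in\MCM$, the lift has the form $\gamma\mu$ with $\gamma\colon X\to E$. Then $\varphi=\rho\gamma$ satisfies $\varphi\mu=\mu$ and $\xi\varphi=0$. Now let $\xi_1,\dots,\xi_m$ generate $\Ext^1_R(X,X)$ over $R$. Successively choose $\varphi_j\in\Lambda$ with $\varphi_j\mu=\mu$ and $(\xi_j\varphi_1\cdots\varphi_{j-1})\varphi_j=0$. The product $\varphi=\varphi_1\cdots\varphi_m$ satisfies
\[
\varphi\mu=\mu\qquad\text{and}\qquad\Ext^1_R(X,X)\,\varphi=0 .
\]

Elements of $\Lambda$ are integral over $R$, and $R$ is normal. So their characteristic polynomials, computed over the fraction field, have coefficients in $R$. In particular there is an $R$-linear trace $\tr\colon\Lambda\to R$. Let $\chi(z)$ be the characteristic polynomial of $\varphi$. It has the root $1$, with eigenvector $\mu(1)$. If $\tr(\varphi^j)\in\m$ for all $j\geqslant1$, then Newton's identities and $\mathbb Q\subseteq R$ show that $\chi(z)$ is a power of $z$ modulo $\m$, contrary to $\chi(1)=0$. Hence some positive power $\psi$ of $\varphi$ has trace a unit, and $\psi$ annihilates $\Ext^1_R(X,X)$.

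These two properties of $\psi$ persist under localization. Since $R$ satisfies $(S_2)$, we may localize at a prime of height at least $3$, and it remains to prove $\Ext^2_R(k,R)=0$. We have $\depth X\geqslant3$ by \cite[Thm.~2.1.3]{BH}. Set $G=\RHom_R(X,X)$. The isomorphism $\RHom_R(k,G)\cong\RHom_R(X,\RHom_R(k,X))$ shows that $\Ext^i_R(k,G)=0$ for $i\leqslant2$. So the truncation triangle $\Lambda\to G\to\tau^{\geqslant1}G\to\Lambda[1]$ gives isomorphisms
\[
\Ext^2_R(k,\Lambda)\cong\Ext^1_R(k,\tau^{\geqslant1}G)\cong\Hom_R(k,\Ext^1_R(X,X)),
\]
which commute with the maps induced by $\RHom_R(\psi,X)$. Therefore right multiplication by $\psi$ on $\Lambda$ induces zero on $\Ext^2_R(k,\Lambda)$. But the composite
\[
R\longrightarrow\Lambda\stackrel{\cdot\,\psi}{\longrightarrow}\Lambda\stackrel{\tr}{\longrightarrow}R
\]
is multiplication by a unit. It follows that $\Ext^2_R(k,R)=0$.
\end{proof}

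\begin{exa}\label{exa:R1}
We apply this to a well-known Segre product; cf.~\cite{GW}. Let $d\geqslant3$, let $E$ be a complex elliptic curve, and set $Z=E\times\mathbb P^{d-2}$. Let $\mathcal O_Z(1)$ be the external product of a very ample line bundle on $E$ and $\mathcal O_{\mathbb P^{d-2}}(1)$. Let $R_1$ be the completion of $\bigoplus_{t\geqslant0}\HH^0(Z,\mathcal O_Z(t))$ at its irrelevant ideal. It is a normal domain of dimension $d$.

For a line bundle $\mathcal G$ on $Z$, the completion of $\bigoplus_t\HH^0(Z,\mathcal G(t))$ is a non-zero finitely generated $R_1$-module. Its local cohomology is zero in degrees $0$ and $1$, and it is $\bigoplus_t\HH^i(Z,\mathcal G(t))$ in degree $i+1\geqslant2$. Since $\HH^1(Z,\mathcal O_Z)\neq0$, we get $\depth R_1=2$.

Now let $\mathcal G$ be the pullback of a non-trivial line bundle of degree zero on $E$. By the K\"unneth formula, the cohomology of $\mathcal G(t)$ is concentrated in degree $0$ for $t>0$, is zero for $t=0$, and is concentrated in degree $d-1$ for $t<0$. So $\mathcal G$ gives a non-zero maximal CM module. By Proposition~\ref{prp:S3}, the module $R_1$ has no $\MCM$-preenvelope.
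\end{exa}

Our last example is a modular ring of invariants. Such rings are a classical source of non-CM normal domains; see \cite{ES}. Let $d\geqslant3$, and let $\sigma$ be the involution of $B=\mathbb F_2[x_1,\dots,x_d,u_1,\dots,u_d]$ given by
\[
\sigma(x_i)=x_i+u_i\qquad\text{and}\qquad\sigma(u_i)=u_i .
\]
Let $(S,\n)$ be the completed localization of $B$ at the prime $(\mathbf u)=(u_1,\dots,u_d)$. It is regular of dimension $d$, with $\n=\mathbf uS$. The involution extends to $S$ and acts trivially on $S/\n$. Set $R_2=S^\sigma$.

The ring $B$ is finite over the noetherian ring $B^\sigma$, and $(\mathbf u)$ is the only prime over its contraction, since it is $\sigma$-stable. Invariants commute with flat base change, so $R_2$ is the completed localization of $B^\sigma$ at that contraction. Thus $R_2$ is a complete normal local domain of dimension $d$, and $S$ is a finitely generated $R_2$-module of rank two.

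\begin{prp}\label{prp:R2}
The maximal CM modules over $R=R_2$ are, up to isomorphism, the modules $S^r$ with $r\geqslant0$. The ring $R$ is not CM, and every $M\in\fg$ has an $\MCM$-envelope.
\end{prp}

\begin{proof}
Clearly $S\in\MCM$. The $R$-linear map $\tau=1+\sigma\colon S\to R$ has kernel $R$. Its image $J$ contains the elements $u_i=\tau(x_i)$, which form a system of parameters of $R$. So $R/J$ has finite length.

Let $Y\in\MCM$. Since $d\geqslant3$, we have $\Ext^i_R(R/J,Y)=0$ for $i\leqslant2$. Hence $\Hom_R(J,Y)\cong Y$ and $\Ext^1_R(J,Y)=0$. Set $H=\Hom_R(S,Y)$. From $0\to R\to S\to J\to0$ we get an exact sequence
\begin{equation}\label{eq:H}
0\longrightarrow Y\stackrel{\iota}{\longrightarrow}H\stackrel{\varepsilon}{\longrightarrow}Y\longrightarrow0,
\end{equation}
where $\iota(y)(a)=\tau(a)y$ and $\varepsilon(h)=h(1)$. Thus $H$ is maximal CM, and therefore it is free over the regular ring $S$.

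The rule $\sigma h=h\circ\sigma$ defines an involution of $H$ with $\sigma(ah)=\sigma(a)\,\sigma h$ for $a\in S$. The map $\theta=1+\sigma$ on $H$ equals $\iota\varepsilon$, so $\Ker\theta\cong Y$. As $\mathbf u$ is a regular sequence on $Y$, the sequence \eqref{eq:H} stays exact modulo $\mathbf u$. Hence the endomorphism of $H/\n H$ induced by $\theta$ has kernel equal to its image. It is linear over $S/\n$, since $\sigma$ is trivial on that field. So there are $h_1,\dots,h_r\in H$ such that the elements $h_i$ and $\theta h_i$ map to a basis of $H/\n H$. It follows that $h_1,\sigma h_1,\dots,h_r,\sigma h_r$ is an $S$-basis of $H$. An element $\sum_i(a_ih_i+b_i\,\sigma h_i)$ lies in $\Ker\theta$ exactly when $b_i=\sigma(a_i)$ for all $i$. Consequently $Y\cong\Ker\theta\cong S^r$ as $R$-modules.

In particular, all maximal CM modules have even rank. So $R$ is not CM and $S$ is indecomposable. Since $R$ is complete, the ring $\Lambda=\End_R(S)$ is local. Given $M\in\fg$, choose a minimal set $\mu_1,\dots,\mu_m$ of generators of the left $\Lambda$-module $\Hom_R(M,S)$. Then $\mu=(\mu_i)\colon M\to S^m$ is an $\MCM$-preenvelope. An endomorphism $\varphi$ of $S^m$ is a matrix over $\Lambda$. If $\varphi\mu=\mu$, then minimality forces this matrix to be the identity modulo the radical of $\Lambda$, so $\varphi$ is invertible.
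\end{proof}

\begin{proof}[Proof of Theorem~D]
Part (a) is Proposition~\ref{prp:ulp}. Part (b) follows from Proposition~\ref{prp:S3} and Theorem~A. The rings $R_1$ and $R_2$ are those of Example~\ref{exa:R1} and Proposition~\ref{prp:R2}.
\end{proof}

\end{document}
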